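\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\define}{\textbf}
\newcommand{\isom}{\cong}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\IH}{\mathit{IH}}
\newcommand{\IC}{\mathit{IC}}
\newcommand{\sg}{\mathsf{s}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\bar}{\overline}
\newcommand{\exterior}{{\textstyle\bigwedge}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}

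\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{ex*}{Example}

\begin{document}

\title{Hodge numbers of Prym--Brill--Noether loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Hodge numbers of the Prym--Brill--Noether loci $V^r$ of a general \'etale double cover, in every genus and for every $r$, working with intersection cohomology when the locus is singular.  Outside the middle degree, the Hodge structures are explicit sums of twists of those of the Prym variety.  In the middle degree, the Hodge numbers are given by weighted walks on shifted Young diagrams.

Consequences include the topological Euler characteristic of $V^r$ and the degree of its Gauss map, the latter extending a theorem of Verra on Prym theta divisors.
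\end{abstract}

\maketitle

\section*{Introduction}

Let $\tilde C\to C$ be a connected \'etale double cover of a curve of genus $g\geq 2$.  The line bundles on $\tilde C$ whose norm is $K_C$ form two translates of the Prym variety $P$, distinguished by the parity of $h^0$.  They contain the {\em Prym--Brill--Noether loci}
\[
 V^r=\{L \,|\, \Nm L\isom K_C,\ h^0(L)\geq r+1,\ h^0(L)\equiv r+1 \bmod 2\},
\]
and one would like to know the basic topological invariants of these varieties.  Mumford described $H^0(L)$ as the intersection of two maximal isotropic subspaces of a quadratic space, and identified $V^1$ with the theta divisor of $P$ \cite{m1,m2}.  For a general cover, Welters proved that $V^r$ is smooth away from $V^{r+2}$, of dimension
\[
 \rho=g-1-\binom{r+1}{2}
\]
if it is nonempty \cite{welters}.  De Concini and Pragacz computed its class, which is nonzero when $\rho\geq 0$ \cite{dcp}.

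For the classical Brill--Noether loci in a Jacobian, the theory goes well beyond the class.  Fulton and Lazarsfeld proved connectedness \cite{fl}, Parusi\'nski and Pragacz found the topological Euler characteristic \cite{pp}, and Anderson, Chen, and Tarasca computed motivic Hirzebruch classes \cite{act}.  Debarre proved Lefschetz theorems for determinantal and skew-symmetric loci, with partial results for loci of orthogonal type \cite{debarre}.  On the Prym side, Verra found the degree of the Gauss map of $V^1$ \cite{verra}, and Jeon computed $\chi(\OO_{V^r})$ \cite{jeon}.  I do not know of a previous computation of the Betti numbers, or of the topological Euler characteristic, for arbitrary $g$ and $r$.

The purpose of this article is to compute all the Hodge numbers.  Part of the answer can be stated at once.  For strict partitions, write $\mu\gtrdot\lambda$ if the shifted diagram of $\mu$ is that of $\lambda$ with one box added.  Give this step the weight $w=1$ if the box lies on the main diagonal (so a new part is created), and $w=2$ otherwise.  On the free $\ZZ[q]$-module with a basis $\{v_\lambda\}$ indexed by strict partitions, define
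\begin{equation}\label{e.A}
 A\,v_\lambda=\sum_{\mu\gtrdot\lambda} w\,(v_\mu-v_\lambda)+q\sum_{\mu\lessdot\lambda} w\,(v_\mu-v_\lambda),
\end{equation}
and write
\begin{equation}\label{e.a}
 A^{g-1}v_\emptyset=\sum_\lambda a_\lambda(q)\,v_\lambda .
\end{equation}
Then the Hirzebruch $\chi_y$-genus of $V^r$, at $y=-q$, is
\begin{equation}\label{e.intro}
 \chi_q(V^r)=\sum_{\ell(\lambda)\geq r}a_\lambda(q),
\end{equation}
where $\ell(\lambda)$ is the number of nonzero parts.  The value at $q=1$ is the topological Euler characteristic.

A similar sum, weighted by Gaussian binomial coefficients, gives the $\chi_y$-genus of the intersection cohomology $\IH^*(V^r)$.  We also show that in degrees below $\rho$, there is an isomorphism of graded Hodge structures
\begin{equation}\label{e.intro2}
 \IH^*(V^r)\isom H^*(P)\otimes \QQ[z_1,\ldots,z_{\lfloor (r+1)/2\rfloor}],
\end{equation}
with $z_d$ of type $(2d,2d)$.  Together with Poincar\'e duality, these two facts determine the Hodge diamond.  When $\rho<2r+3$ the locus is smooth, and this is its ordinary Hodge diamond.  For the singular loci we also obtain the Hodge--Deligne polynomial of ordinary cohomology, though not its individual Betti numbers.

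There are three steps.  First, one replaces $V^r$ by a smooth variety which parametrizes subspaces of $H^0(L)$.  The usual resolution takes subspaces of dimension $r+1$; we use subspaces of {\em half} this dimension, and find that $\IH^*(V^r)$ still occurs in the cohomology.  Second, one applies the theorem of Fulton and Lazarsfeld to this variety.  That theorem ignores the quadratic form, and for the usual resolution it gives too small a range.  For the half-size subspaces it gives exactly the range needed for \eqref{e.intro2}.  (Isotropic subspaces are used in a related way in Tu's proof of connectedness for skew-symmetric loci \cite{tu}.)  Third, one computes the Hirzebruch classes of Schubert cells in an orthogonal Grassmann bundle.  Pushforwards along $\PP^1$-bundles show that their restrictions to the Prym variety satisfy a linear differential equation, whose matrix is $A$.

These steps are Theorems~\ref{t.decomp}, \ref{t.lef}, and \ref{t.exp}, each of which concerns orthogonal degeneracy loci in some generality.  The main result is Theorem~\ref{t.main}, and the degree of the Gauss map is given in Corollary~\ref{c.gauss}.  Theorem~\ref{t.closed} is an alternative to iterating $A$; it leads to the closed formulas for $V^1$ and $V^2$ in Corollary~\ref{c.catalan}.

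\smallskip
\noindent
{\it Conventions.}  Varieties are complex, and cohomology has rational coefficients.  We write $e(Y;u,v)$ for the Hodge--Deligne polynomial of $H^*_c(Y)$.  It is additive, and equals $\sum(-1)^{a+b}h^{a,b}u^av^b$ when $Y$ is smooth and projective.  For projective $Y$, the same sum formed with the pure Hodge structures $\IH^*(Y)$ is written $Ie(Y;u,v)$.  We set $\chi_q(Y)=e(Y;q,1)$ and $I\chi_q(Y)=Ie(Y;q,1)$.  Gaussian binomial coefficients are written $\qbinom{h}{j}_q$.

\section{Orthogonal degeneracy loci}\label{s.loci}

Let $X$ be a smooth connected projective variety of dimension $p$.  Let $V$ be a vector bundle of rank $2n$ on $X$ with a nondegenerate quadratic form, and let $E$ and $F$ be maximal isotropic subbundles.  The parity $\eps\in\{0,1\}$ of $\dim(E_x\cap F_x)$ is constant.  {\em The letters $h$ and $k$ will always denote nonnegative integers of parity $\eps$.}  Set
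\[
 \Omega_k=\{x\in X\,|\,\dim(E_x\cap F_x)\geq k\},\qquad \Omega_k^\circ=\Omega_k\smallsetminus\Omega_{k+2},
\]
and $\rho_k=p-\binom k2$.

Near a point $x\in\Omega_h^\circ$, the intersection $E\cap F$ is the kernel of a skew-symmetric $h\times h$ matrix of holomorphic functions vanishing at $x$ \cite{m1,dcp}.  (Adding a hyperbolic plane if necessary, write $E$ locally as the graph of a skew map $F\to F^*$, and split off a nondegenerate block.)  Call the pair $(E,F)$ \define{transverse} if, for every $x$, this map to the space of skew matrices is a submersion at $x$.  We assume this for the rest of the section.  Then $\Omega_k$ is locally irreducible, and is empty or of pure dimension $\rho_k$.  If $\Omega_h^\circ$ is nonempty, so is $\Omega_k^\circ$ for each $k\leq h$.

Let $\IC_k$ be the intersection complex of $\Omega_k$, shifted so that it restricts to the constant sheaf in degree $0$ on $\Omega_k^\circ$.  Its stalks are those of a Pfaffian variety, and these are known (\cite{boe}; see also \cite[\S6]{lr}).  At $x\in\Omega_h^\circ$ they vanish in odd degrees, and
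\begin{equation}\label{e.stalk}
 \sum_s \dim\mathcal{H}^{2s}(\IC_k)_x\; q^s=b_k(h):=\qbinom{\lfloor h/2\rfloor}{\lfloor k/2\rfloor}_{q^2}.
\end{equation}

For any integer $j\geq0$, of either parity, let
\[
 Z_j=\{(x,S)\,|\,S\subseteq E_x\cap F_x,\ \dim S=j\}\xrightarrow{\ \pi\ }X.
\]
The pairs consisting of a skew $h\times h$ matrix and a $j$-plane in its kernel form a vector bundle of rank $\binom{h-j}{2}$ over $Gr(j,h)$.  This has dimension $\binom h2-\binom j2$, so transversality implies that $Z_j$ is empty or smooth of pure dimension $d_j=p-\binom j2$.

The fiber of $\pi$ over a point of $\Omega_h^\circ$ has Poincar\'e polynomial $\qbinom hj_q$.  Compare
\[
 \qbinom hj_q=\prod_{a=0}^{j-1}\frac{q^{h-a}-1}{q^{a+1}-1}
 \qquad\text{and}\qquad
 b_{2j+\eps}(h)=\prod_{a=0}^{j-1}\frac{q^{h-\eps-2a}-1}{q^{2a+2}-1}.
\]
Both are polynomials of degree $j$ in $q^h$.  So there are unique $m_{jk}\in\QQ(q)$ with
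\begin{equation}\label{e.m}
 \qbinom hj_q=\sum_{k\leq 2j+\eps}m_{jk}\,b_k(h)\qquad\text{for all }h.
\end{equation}
The leading and constant coefficients of this identity in $q^h$ give
\begin{align}
 m_{j,2j+\eps}&=q^{\binom j2+\eps j}\prod_{a=1}^j(1+q^a),\label{e.top}\\
 \prod_{a=1}^j\frac1{1-q^a}&=\sum_{k\leq 2j+\eps}m_{jk}\prod_{a=1}^{\lfloor k/2\rfloor}\frac1{1-q^{2a}}.\label{e.limit}
\end{align}

Let $K$ be the Grothendieck ring of polarizable rational Hodge structures.  Since their category is semisimple, such a structure is determined by its class.  For a graded one, write $[H^*]=\sum[H^m]t^m\in K[[t]]$, and let $q$ act on $K[[t]]$ as multiplication by $[\QQ(-1)]\,t^2$.

\begin{thm}\label{t.decomp}
Each $m_{jk}$ is a polynomial with nonnegative integer coefficients, divisible by $q^{(k-j)(k-j-1)/2}$.  For a transverse pair, we have
\[
 [H^*(Z_j)]=\sum_{k\leq 2j+\eps}m_{jk}\cdot[\IH^*(\Omega_k)].
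\]
\end{thm}

\begin{proof}
By the decomposition theorem \cite{bbd,saito}, $R\pi_*\QQ$ is a direct sum of shifts of intersection complexes of polarizable variations of Hodge structure.  Over each stratum $\pi$ is a Grassmann bundle, so $R^{2s}\pi_*\QQ$ restricts to a constant sum of copies of $\QQ(-s)$, and the odd direct images vanish.  The cohomology sheaves of a direct summand inherit these properties.  Each simple summand is therefore the intersection complex of an irreducible component $Y$ of some $\Omega_k$, with constant coefficients, twisted and shifted by $(-s)[-2s]$.

Record the multiplicities as the coefficients of a polynomial $m_Y(q)$.  Through a point of $\Omega_h^\circ$ there passes exactly one component $Y_k$ of each $\Omega_k$ with $k\leq h$.  Taking stalks and using \eqref{e.stalk}, we get $\qbinom hj_q=\sum_{k\leq h} m_{Y_k}\,b_k(h)$.  Since $b_h(h)=1$, and $b_k(h)=0$ for $k>h$, induction on $k$ and \eqref{e.m} show that $m_Y=m_{jk}$ for every component $Y$ of $\Omega_k$ (with $m_{jk}=0$ for $k>2j+\eps$).  The asserted formula follows by taking hypercohomology.

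The $m_{jk}$ do not depend on $X$.  To study them, take $X$ to be a large orthogonal Grassmannian, with $E$ tautological and $F$ constant, so that $\Omega_k$ is nonempty.  Being a generating function for multiplicities, $m_{jk}$ is then a polynomial with nonnegative integer coefficients.  Its degree is at most $j(k-j)$, the dimension of the fiber over $\Omega_k^\circ$.  By Verdier duality, if $q^s$ occurs in $m_{jk}$, so does $q^{d_j-\rho_k-s}$.  Hence
\[
 s\geq d_j-\rho_k-j(k-j)=\binom k2-\binom j2-j(k-j)=\frac{(k-j)(k-j-1)}2. \qedhere
\]
\end{proof}

\begin{corollary}\label{c.strata}
With $q=uv$, we have $Ie(\Omega_k;u,v)=\sum_h b_k(h)\,e(\Omega_h^\circ;u,v)$.
\end{corollary}

\begin{proof}
Consider the equations $\sum_k m_{jk}\,x_k=e(Z_j;u,v)$, for $j\geq0$.  The left-hand sides in the statement form a solution, by the theorem.  So do the right-hand sides, by \eqref{e.m} and additivity.  The system is triangular, with nonzero diagonal entries \eqref{e.top}, so its solution is unique.
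\end{proof}

\section{Cohomology below the middle degree}\label{s.lef}

We will use the following result of Fulton and Lazarsfeld (\cite[\S1]{fl}; see also \cite[\S7.2]{laz}).  Let $E\to W$ be a map of vector bundles on $X$, with $E^*\otimes W$ ample.  Let $S$ be the tautological subbundle on the Grassmann bundle $\Gr=\Gr(j,E)$, and let $Z\subseteq\Gr$ be the zero set of $S\to W$.  Then $H^m(\Gr\smallsetminus Z)=0$ for $m\geq\dim\Gr+j\operatorname{rk}W$.  By Lefschetz duality, the restriction
\begin{equation}\label{e.fl}
 H^m(\Gr)\to H^m(Z)\quad\text{is bijective for } m<\dim\Gr-j\operatorname{rk}W.
\end{equation}
There is no hypothesis on the dimension of $Z$.

\begin{thm}\label{t.lef}
Suppose that $(E,F)$ is transverse, that $E^*\otimes F^*$ is ample, and that $n\geq p$.  Then
\[
 [\IH^*(\Omega_k)]\equiv[H^*(X)]\cdot\prod_{a=1}^{\lfloor k/2\rfloor}\frac1{1-q^{2a}}\pmod{t^{\rho_k}}
\]
whenever $\rho_k>0$.
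\end{thm}

\begin{proof}
Let $\Delta_k$ be the difference of the two sides.  Write $k=2j+\eps$, and use induction on $j$.  For $j=0$ we have $\Omega_k=X$ and $\Delta_k=0$.

The variety $Z_j$ is the zero set of $S\to V/F\isom F^*$ in $\Gr(j,E)$, which has dimension $p+j(n-j)$.  (Here $j\leq n$, since $\binom k2<p\leq n$.)  So \eqref{e.fl} gives
\[
 [H^*(Z_j)]\equiv[H^*(X)]\cdot\qbinom nj_q\equiv[H^*(X)]\cdot\prod_{a=1}^j\frac1{1-q^a}\pmod{t^{p-j^2}}.
\]
The second congruence holds modulo $q^{n-j+1}$, which suffices because $n\geq p$ implies $2(n-j+1)\geq p-j^2$.  Comparing with Theorem~\ref{t.decomp} and \eqref{e.limit}, we find
\begin{equation}\label{e.delta}
 \sum_{h\leq k}m_{jh}\,\Delta_h\equiv0\pmod{t^{p-j^2}}.
\end{equation}

For $h<k$, the induction hypothesis and Theorem~\ref{t.decomp} show that the order of $m_{jh}\Delta_h$ in $t$ is at least
\[
 (h-j)(h-j-1)+\rho_h=p-j^2+\frac{(h-2j)(h-2j-1)}2\geq p-j^2.
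\]
So these terms may be dropped from \eqref{e.delta}.  By \eqref{e.top}, the remaining coefficient $m_{jk}$ is $t^{j^2-j+2\eps j}$ times a unit of $K[[t]]$.  Thus $\Delta_k$ has order at least
\[
 p-j^2-(j^2-j+2\eps j)=p-\binom{2j+\eps}2=\rho_k. \qedhere
\]
\end{proof}

\section{Hirzebruch classes}\label{s.hirz}

Define power series with coefficients in $\QQ[q]$ by
\[
 \phi(x)=\frac{1-e^{-(1-q)x}}{1-qe^{-(1-q)x}}\qquad\text{and}\qquad Q(x)=\frac x{\phi(x)}=1+\frac{1+q}2\,x+\cdots,
\]
and let $T$ be the multiplicative characteristic class associated to $Q$.  For a smooth projective variety, Hirzebruch's formula reads $\chi_q(Y)=\int_YT(TY)$.

We need the motivic extension constructed by Brasselet, Sch\"urmann, and Yokura \cite{bsy}.  For a smooth variety $M$, dividing their transformation by $T(TM)$ gives an additive map
\[
 \sg\colon K_0(\mathrm{Var}/M)\to H^*(M)[q]
\]
with the following properties.
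\begin{enumerate}[(a)]
\item We have $\sg[\mathrm{id}_M]=1$.  If $f\colon Y\to M$ is a proper map of smooth varieties, then $\sg(f_!\,c)=f_*\big(T(TY-f^*TM)\cdot\sg(c)\big)$, where $f_!$ is composition with $f$.
\item The map $\sg$ commutes with smooth pullback, and in particular with restriction to open sets.
\item Multiplying a class by $[\mathbb{A}^1]$ multiplies its image by $q$.
\end{enumerate}
In this section ``degree $d$'' refers to $H^{2d}$, and $q$ has degree $0$.

Let $B$ be a smooth projective variety carrying a quadratic bundle $V$ of rank $2n$ and an isotropic flag
\[
 0=F_n\subset F_{n-1}\subset\cdots\subset F_0=F,\qquad \operatorname{rk}F_a=n-a.
\]
Put $y_a=c_1((F_a/F_{a+1})^*)$.  Let $\bG\to B$ be the bundle of maximal isotropic subspaces $E$ with $\dim(E\cap F)\equiv\eps \bmod 2$.  A point of $\bG$ has a set of jumps
\[
 J=\{a\,|\,E\cap F_a\neq E\cap F_{a+1}\}\subseteq\{0,\ldots,n-1\}.
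\]
The positive elements of $J$ form a strict partition $\lambda$, and this determines $J$, since $\#J\equiv\eps$.  The points with a given $\lambda$ form the Schubert cell $\bG_\lambda$, of codimension $|\lambda|$.  On this cell, $\dim(E\cap F)$ equals
\[
 h(\lambda):=\text{whichever of $\ell(\lambda)$ and $\ell(\lambda)+1$ has parity $\eps$}.
\]
Write $\sg_\lambda=\sg[\bG_\lambda\to\bG]$.  Its term of lowest degree is the class of the closure of $\bG_\lambda$.

When $B=X$, the given subbundle $E$ determines a section $\sigma\colon X\to\bG$.  The pair $(E,F)$ is transverse exactly when $\sigma$ is transverse to each of the strata $\{\dim(E\cap F)=h\}$.

\begin{thm}\label{t.exp}
Suppose that $n\geq p+2$, that $F$ has a complete flag with all $y_a=0$ in $H^2(X)$, and that $\ch(E^*)=n+2\xi$ for some $\xi\in H^2(X)$.  Then, with $A$ as in \eqref{e.A},
\begin{equation}\label{e.exp}
 \sum_\lambda(\sigma^*\sg_\lambda)\,v_\lambda=e^{\xi A}\,v_\emptyset .
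\end{equation}
If $(E,F)$ is also transverse, then
\begin{equation}\label{e.stratum}
 \chi_q(\Omega_h^\circ)=\sum_{h(\lambda)=h}\int_XT(TX)\cdot\sigma^*\sg_\lambda .
\end{equation}
\end{thm}

\begin{proof}
We first let the $y_a$ be arbitrary, and then differentiate with respect to them at $y=0$.

\medskip
\noindent
{\bf Universal classes.}  For $J=\{\lambda_1>\cdots>\lambda_j\}$, let $Y_\lambda\to\bG$ parametrize flags $D_1\subset\cdots\subset D_j$ with $\dim D_a=a$ and $D_a\subseteq E\cap F_{\lambda_a}$.  This is Kazarian's resolution \cite{kazarian}; see \cite[\S\S2,\,4]{anderson}.  It is an orthogonal Grassmann bundle over the tower of projective bundles $\PP(F_{\lambda_a}/D_{a-1})$, so it is smooth over $B$.  Over each cell $\bG_\mu$, it is either empty or a tower of projective bundles.  It is empty unless $\mu\supseteq\lambda$, and it is an isomorphism over $\bG_\lambda$.  So the $\sg_\lambda$ are fixed $\ZZ[q]$-linear combinations of the classes $\sg[Y_\mu\to\bG]$.

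By (a), the latter are pushforwards of characteristic classes, along maps of fiber bundles associated to the Borel torsor $(V,F_\bullet)$.  Hence $\sg_\lambda$ comes from a class, independent of $B$, in the completed torus-equivariant cohomology of the orthogonal Grassmannian.  Let $x_1,\ldots,x_n$ be the Chern roots of $E^*$, with power sums $\gamma_m=\sum x_i^m$.  The equivariant cohomology ring is generated by the $y_a$ and the symmetric functions of $x$, subject to the relations $\gamma_{2m}=\sum y_a^{2m}$ and $\prod x_i=\pm\prod y_a$.  In degrees less than $n$, it therefore agrees with the polynomial ring
\[
 \QQ[y_0,\ldots,y_{n-1},\gamma_1,\gamma_3,\gamma_5,\ldots].
\]
From now on we regard the terms of $\sg_\lambda$ of degree at most $p$ as polynomials in these variables and $q$.  Identities among them can be checked on a base $B$ which approximates the classifying space of the torus.

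\medskip
\noindent
{\bf Changing one member of the flag.}  Fix $1\leq a\leq n-1$, and set $\alpha=y_a-y_{a-1}$.  Let $\partial_af=(f-s_af)/\alpha$, where $s_a$ exchanges $y_{a-1}$ and $y_a$.  Take $B=\PP(F_{a-1}/F_{a+1})\to\bar B$, where $\bar B$ is a product of large projective spaces and a large Grassmannian of $2$-planes, carrying the flag with $F_a$ omitted.  Then $\eta\colon\bG\to\bar\bG$ is a $\PP^1$-bundle whose relative tangent bundle has class $\alpha$, and $\eta^*\eta_*=\partial_a$.

If $J$ contains both or neither of $a-1$ and $a$, its cell is a preimage under $\eta$, so $\partial_a\sg_\lambda=0$ by (b).  The other cells come in pairs $(\lambda^-,\lambda^+)$, where $J^-$ contains $a-1$, and $J^+$ is obtained by replacing $a-1$ with $a$.  The union of such a pair is the preimage of a cell in $\bar\bG$, so $\partial_a(\sg_{\lambda^-}+\sg_{\lambda^+})=0$.  Over this cell, the image of $E\cap F_{a-1}$ is a line in $F_{a-1}/F_{a+1}$, and $\bG_{\lambda^+}$ is the section where $F_a/F_{a+1}$ equals this line.  So (a) and (b) give
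\[
 \partial_a\big(Q(\alpha)\,\sg_{\lambda^+}\big)=\sg_{\lambda^-}+\sg_{\lambda^+}.
\]
At $y=0$, the Leibniz rule turns the left side into $(1+q)\sg_{\lambda^+}+\partial_a\sg_{\lambda^+}$.  Therefore
\begin{equation}\label{e.reflect}
 \partial_a\sg_{\lambda^+}=-\partial_a\sg_{\lambda^-}=\sg_{\lambda^-}-q\,\sg_{\lambda^+}\qquad\text{at }y=0.
\end{equation}

There is one more operator.  Replace $F_0$ by the other maximal isotropic bundle containing $F_1$.  This changes $y_0$ to $-y_0$ and $\eps$ to $1-\eps$, and leaves the cells $\bG_\lambda$ and their labels unchanged.  Let $\partial_0$ be the operator $\partial_1$ for this new flag.

For $a\geq2$, the pairs $(\lambda^-,\lambda^+)$ are the steps which increase a part from $a-1$ to $a$.  A step which appends a part $1$ to $\lambda^-$ is a pair for $\partial_1$ if $\ell(\lambda^-)\not\equiv\eps$, and a pair for $\partial_0$ if $\ell(\lambda^-)\equiv\eps$.  So each step $\lambda^+\gtrdot\lambda^-$ belongs to exactly one of the operators.  Adding the equations \eqref{e.reflect}, and comparing with \eqref{e.A}, we obtain
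\begin{equation}\label{e.sum}
 \sum_\lambda\big((\partial_0+\partial_1+2\partial_2+\cdots+2\partial_{n-1})\,\sg_\lambda\big)\,v_\lambda=\sum_\lambda \sg_\lambda\,Av_\lambda
\end{equation}
at $y=0$, in degrees less than $p$.  (The restriction $\lambda_1\leq n-1$ has no effect in these degrees, since $\sg_\lambda$ begins in degree $|\lambda|$.)

At $y=0$, the divided differences are derivatives: $\partial_a=\partial/\partial y_a-\partial/\partial y_{a-1}$ for $a\geq1$, and $\partial_0=\partial/\partial y_1+\partial/\partial y_0$.  So the operator in \eqref{e.sum} telescopes to $2\,\partial/\partial y_{n-1}$.

\medskip
\noindent
{\bf Removing the last variable.}  Let $N=F_{n-1}$, a line bundle, and let $U\subseteq\bG$ be the open set where $N\not\subseteq E$.  Its complement has codimension $n-1>p$, so restriction to $U$ is injective in degrees at most $p$.  Sending $E$ to $E'=((E\cap N^\perp)+N)/N$ defines a smooth map from $U$ to the orthogonal Grassmann bundle of $N^\perp/N$.  Since $E'\cap(F_a/N)\isom E\cap F_a$, this map preserves jumps.

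On $U$ we have $E'\isom\ker(E\to N^*)$, so the odd power sums for $E'$ are $\gamma_m+y_{n-1}^m$.  By (b), the terms of $\sg_\lambda$ of degree at most $p$ are thus polynomials in $y_0,\ldots,y_{n-2}$ and the elements $\gamma_m+y_{n-1}^m$, with $m$ odd.  It follows that
\begin{equation}\label{e.stable}
 \frac{\partial\sg_\lambda}{\partial y_{n-1}}=\frac{\partial\sg_\lambda}{\partial\gamma_1}\qquad\text{at }y=0,
\end{equation}
in degrees less than $p$.

\medskip
\noindent
{\bf The differential equation.}  Set $y=0$, $\gamma_1=2\xi$, and $\gamma_m=0$ for $m\geq3$, treating $\xi$ as a variable, and let $\sg(\xi)=\sum\sg_\lambda v_\lambda$ be the resulting vector.  Equations \eqref{e.sum} and \eqref{e.stable} say that $\sg'(\xi)\equiv A\,\sg(\xi)$ modulo $\xi^p$.  Since $\sg(0)=v_\emptyset$, we have $\sg(\xi)\equiv e^{\xi A}v_\emptyset$ modulo $\xi^{p+1}$.  By hypothesis, this substitution computes $\sigma^*$, and \eqref{e.exp} follows.

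\medskip
\noindent
{\bf The transverse case.}  Let $\cZ_j\to\bG$ parametrize $j$-planes in $E\cap F$.  It is smooth, and it is a Grassmann bundle over each stratum $\{\dim(E\cap F)=h\}$.  So it is transverse to $\sigma$, with fiber product $Z_j$.  By (a), base change, and (c),
\[
 \chi_q(Z_j)=\int_XT(TX)\cdot\sigma^*\sg[\cZ_j\to\bG]=\sum_\lambda\qbinom{h(\lambda)}j_q\int_XT(TX)\cdot\sigma^*\sg_\lambda .
\]
By additivity, we also have $\chi_q(Z_j)=\sum_h\qbinom hj_q\,\chi_q(\Omega_h^\circ)$.  As $h$ and $j$ run over the integers of parity $\eps$ in $[0,n]$, the matrix $\qbinom hj_q$ is unitriangular.  This proves \eqref{e.stratum}.
\end{proof}

\begin{remark}
The identity preceding \eqref{e.reflect} is an instance of the Demazure--Lusztig recursion for motivic classes of Schubert cells \cite{amss,mns}.  Expressing a derivative as a weighted sum over simple reflections is familiar for Schubert polynomials \cite{hpsw}.

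For real $q\geq0$, the operator $A$ generates a Markov process, in which the parts of $\lambda$ are positions of particles.  Up to a rescaling of time, it is the half-line exclusion process studied by Barraquand, Borodin, Corwin, and Wheeler \cite{bbcw}.  Probabilistic interpretations of characteristic classes of degeneracy loci are developed by Rim\'anyi in \cite{rimanyi}.
\end{remark}

\section{Prym--Brill--Noether loci}\label{s.prym}

Now let $\tilde C\to C$ be as in the introduction, with involution $\iota$, and put $p=g-1$.  Call the cover \define{Petri general} if the map
\begin{equation}\label{e.petri}
 \exterior^2H^0(L)\to H^0(K_{\tilde C})^-,\qquad s\wedge s'\mapsto s\cdot\iota^*s'-s'\cdot\iota^*s,
\end{equation}
is injective for every $L$ with $\Nm L\isom K_C$.  Welters's theorem says that a general cover has this property \cite{welters}.

Fix $r\geq0$ with $\rho=p-\binom{r+1}2\geq0$, and set $i=\lfloor(r+1)/2\rfloor$.  Let $\nu_i(d)$ be the number of partitions of $d$ with at most $i$ parts.  For a strict partition $\lambda$, let
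\[
 \ell_r(\lambda)=\begin{cases}\lceil\ell(\lambda)/2\rceil&\text{if $r$ is odd;}\\ \lfloor\ell(\lambda)/2\rfloor&\text{if $r$ is even.}\end{cases}
\]
The polynomials $a_\lambda(q)$ are defined by \eqref{e.a}.

\begin{thm}\label{t.main}
For a Petri general cover, there are isomorphisms of Hodge structures
\[
 \IH^m(V^r)\isom\bigoplus_{d\geq0}H^{m-4d}(P)(-2d)^{\oplus\nu_i(d)}\qquad\text{for }m<\rho,
\]
and we have
\[
 I\chi_q(V^r)=\sum_\lambda\qbinom{\ell_r(\lambda)}i_{q^2}a_\lambda(q)
 \qquad\text{and}\qquad
 \chi_q(V^r)=\sum_{\ell(\lambda)\geq r}a_\lambda(q).
\]
Consequently, the Hodge numbers of $\IH^*(V^r)$ are
\begin{align*}
 h^{a,b}=h^{\rho-a,\rho-b}&=\sum_{d\geq0}\nu_i(d)\binom p{a-2d}\binom p{b-2d}\qquad\text{for }a+b<\rho,\\
 h^{a,\rho-a}&=(-1)^\rho\Big([q^a]\,I\chi_q(V^r)-\sum_{b\neq\rho-a}(-1)^{a+b}h^{a,b}\Big),
\end{align*}
where $[q^a]$ extracts the coefficient of $q^a$.
\end{thm}

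\begin{proof}
We recall Mumford's construction, in the global form given in \cite{dcp}, and check the hypotheses of the previous sections.  Let $X\isom P$ be the component of $\Nm^{-1}(K_C)$ on which $h^0\equiv r+1 \bmod 2$.  Let $\xi$ be the class of its principal polarization, so $\int_X\xi^p=p!$.

Choose a Poincar\'e bundle $\cL$ on $\tilde C\times X$ which is trivial on one slice $\{c\}\times X$.  Its norm differs from the pullback of $K_C$ by an element of $\Pic^0(X)$, and after twisting by a square root we may assume they agree.  The restriction of $\cL$ to every slice is then algebraically trivial.  Let $D\subset\tilde C$ be the preimage of a reduced divisor on $C$, with $n=\deg D\geq 2g$.  Pushing forward to $X$, define
\[
 V=\mathrm{pr}_*\big(\cL(D)/\cL(-D)\big),\quad E=\mathrm{pr}_*\cL(D),\quad F=\mathrm{pr}_*\big(\cL/\cL(-D)\big).
\]
The sum of the residues of the norm is a nondegenerate quadratic form on $V$.  The subbundles $E$ and $F$ are maximal isotropic of rank $n$, and their intersection at $L$ is $H^0(L)$.  So $V^r=\Omega_{r+1}$.  The differential of the local map to skew matrices is dual to \eqref{e.petri}, up to a nonzero scalar \cite{welters,dcp}, so the pair $(E,F)$ is transverse.

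The bundle $F$ is a direct sum of algebraically trivial line bundles.  Up to an algebraically trivial twist, $E$ is the restriction of a Picard bundle from the Jacobian of $\tilde C$.  The dual of that bundle is ample, with Chern character $n+\theta$ \cite[Ch.~VII]{acgh}, and $\theta$ restricts to $2\xi$ \cite{m2}.  So $E^*\otimes F^*$ is ample, and $\ch(E^*)=n+2\xi$.

Theorem~\ref{t.lef} now gives the first assertion, because $\prod_{a=1}^i(1-q^{2a})^{-1}=\sum\nu_i(d)\,q^{2d}$.  Since $T(TX)=1$, Theorem~\ref{t.exp} gives $\int_X\sigma^*\sg_\lambda=a_\lambda(q)$, and hence
\[
 \chi_q(\Omega_h^\circ)=\sum_{h(\lambda)=h}a_\lambda(q).
\]
We have $h(\lambda)\geq r+1$ if and only if $\ell(\lambda)\geq r$, so summing over strata yields $\chi_q(V^r)$.  We also have $\lfloor h(\lambda)/2\rfloor=\ell_r(\lambda)$, so Corollary~\ref{c.strata} yields $I\chi_q(V^r)$.  The Hodge numbers follow from Poincar\'e duality for intersection cohomology and the definition of $I\chi_q$.
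\end{proof}

\begin{remark}
The theorem determines $Ie(V^r;u,v)$ for every $r$.  The equations of Corollary~\ref{c.strata} are unitriangular, so they in turn determine the Hodge--Deligne polynomials of all the strata, and of $V^r$ itself.
\end{remark}

The \define{Gauss degree} of a subvariety of an abelian variety is the number of smooth points at which the restriction of a general holomorphic $1$-form vanishes.  For a divisor, it is the degree of the usual Gauss map.

\begin{corollary}\label{c.gauss}
For a Petri general cover, the topological Euler characteristic of $V^r$ is $\sum_{\ell(\lambda)\geq r}a_\lambda(1)$, and its Gauss degree is
\[
 (-1)^\rho\,I\chi_1(V^r)=(-1)^\rho\sum_\lambda\binom{\ell_r(\lambda)}i\,a_\lambda(1).
\]
\end{corollary}

\begin{proof}
The first statement is the case $q=1$ of the theorem.  By Kashiwara's index formula on an abelian variety \cite{fk}, the Gauss degree is $(-1)^\rho$ times the Euler characteristic of $V^r$ weighted by its local Euler obstruction.  For Pfaffian varieties, the local Euler obstruction equals the Euler characteristic of the stalk \eqref{e.stalk} \cite[\S6]{lr}.  So the weighted Euler characteristic is $I\chi_1(V^r)$.
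\end{proof}

\section{Closed formulas}\label{s.closed}

We keep the setting of \S\ref{s.prym}.  By Theorem~\ref{t.decomp}, the polynomial $I\chi_q(V^r)$ is determined by the $\chi_q(Z_j)$ with $j\leq\lfloor(r+1)/2\rfloor$.  These can also be computed directly, which is convenient when $r$ is small and $g$ is large.

Call a sequence $\lambda=(\lambda_1>\cdots>\lambda_j\geq0)$ \define{admissible} if $\lambda_j>0$ or $j\equiv\eps\bmod 2$.  We identify it with the strict partition formed by its positive terms, and write $f^\lambda$ for the number of standard shifted tableaux of that shape.  Let $\psi=Q'/Q$, and set
\[
 G(x_1,\ldots,x_j)=\frac{\prod_{a\leq b}Q(x_a+x_b)}{\prod_{a\neq b}Q(x_a-x_b)}.
\]

\begin{thm}\label{t.closed}
For a Petri general cover and $j\geq1$, the genus $\chi_q(Z_j)$ is equal to
\[
 \sum_\lambda2^{p-\ell(\lambda)}f^\lambda\binom p{|\lambda|}\,[x^\lambda]\left(G(x)\,\Big(-\sum_{a=1}^j\psi(x_a)\Big)^{p-|\lambda|}\prod_{a<b}(x_a-x_b)\right),
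\]
the sum over admissible sequences with $|\lambda|\leq p$.
\end{thm}

\begin{proof}
We may assume $n>j$.  Let $x_1,\ldots,x_j$ now be the Chern roots of $S^*$.  The variety $\cZ_j$ is an orthogonal Grassmann bundle for $S^\perp/S$ over $\Gr(j,F)$, so the virtual tangent bundle of $\cZ_j\to\bG$ is
\[
 \Hom(S,F/S)+\exterior^2(E/S)^*-\exterior^2E^*=S^*\otimes(F-E^*-S)+\Sym^2S^*.
\]
Using $\ch F=n$ and $\ch E^*=n+2\xi$, we get
\begin{equation}\label{e.TZ}
 T(TZ_j)=G(x)\cdot\exp\Big(-2\xi\sum_a\psi(x_a)\Big).
\end{equation}

Next we push forward Schur polynomials, as in \cite{pragacz}.  Given a partition $\mu$ with at most $j$ parts, let $\lambda_a=\mu_a+j-a$; we need only consider $|\lambda|\leq p$.  Since all $y_a$ vanish, $s_\mu(x)$ is the class of the locus in $\cZ_j$ where $\dim(S\cap F_{\lambda_a})\geq a$ for all $a$ \cite{kl}.  This locus has dimension $\dim\bG-|\lambda|$, and it maps into the closure of $\bG_\lambda$.  Its fiber over a point of $\bG_\lambda$ is the single point $S=E\cap F_{\lambda_j}$ if $\lambda$ is admissible, and is empty otherwise.  So $\pi_*s_\mu(x)$ vanishes unless $\lambda$ is admissible, in which case it is the term of degree $|\lambda|$ in $\sigma^*\sg_\lambda$.  By \eqref{e.exp}, that term is
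\[
 2^{|\lambda|-\ell(\lambda)}f^\lambda\,\frac{\xi^{|\lambda|}}{|\lambda|!},
\]
since a walk of length $|\lambda|$ from $\emptyset$ to $\lambda$ adds a box at each step.

The coefficient of $s_\mu$ in a symmetric series is the coefficient of $x^\lambda$ in its product with $\prod_{a<b}(x_a-x_b)$.  Expanding \eqref{e.TZ} in this way and integrating over $X$ proves the formula.
\end{proof}

The case $j=1$ accounts for both $V^1$ and $V^2$.  Set
\[
 M_p(q)=2^p\,[z^p]\,\frac{(1-z)^{p-1}(1-qz)^{p-1}(1-qz^2)}{2-(1+q)z}.
\]

\begin{corollary}\label{c.catalan}
For a Petri general cover, we have
\[
 I\chi_q(V^1)=\frac{M_p(q)-\frac12(-1-q)^p}{1+q},\qquad
 I\chi_q(V^2)=\frac{M_p(q)+\frac12(-1-q)^p}{q(1+q)}.
\]
The Gauss degrees of $V^1$ and $V^2$ are $2^{g-3}(C_{g-2}+1)$ and $2^{g-3}(C_{g-2}-1)$, where $C_m=\frac1{m+1}\binom{2m}m$ is the Catalan number.
\end{corollary}

\noindent
The Gauss degree of $V^1$ is Verra's result \cite{verra}.

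\begin{proof}
For $j=1$ we have $G(x)=Q(2x)$.  Using $\psi(0)=(1+q)/2$ and the binomial theorem, Theorem~\ref{t.closed} becomes
\[
 \chi_q(Z_1)=2^{p-1}\,[x^0]\Big(Q(2x)\big(x^{-1}-\psi(x)\big)^p\Big)-\frac{(-1)^\eps}2(-1-q)^p.
\]
Since $x^{-1}-\psi=\phi'/\phi$, the first term is $2^p$ times the residue of $(\phi'/\phi)^p\,dx/\phi(2x)$ at $x=0$.  In the coordinate $z=\phi(x)$, one has
\[
 \phi'(x)=(1-z)(1-qz)\qquad\text{and}\qquad\phi(2x)=\frac{z\,(2-(1+q)z)}{1-qz^2},
\]
so this term is $M_p(q)$.

The nonzero multiplicities in Theorem~\ref{t.decomp} are $m_{1,2}=1+q$ when $\eps=0$, and $m_{1,1}=1$ and $m_{1,3}=q(1+q)$ when $\eps=1$.  Since $\chi_q(X)=0$, the first two formulas follow.  For the Gauss degrees, apply Corollary~\ref{c.gauss}, noting that
\[
 M_p(1)=2^{p-1}[z^p]\,(1-z)^{2p-2}(1+z)=(-2)^{p-1}C_{p-1}. \qedhere
\]
\end{proof}

\begin{ex*}
For $g=4$, three applications of \eqref{e.A} give
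\begin{align*}
 A^3v_\emptyset&=2v_{(2,1)}+4v_{(3)}-(12+6q)v_{(2)}\\
 &\qquad+(7+10q+q^2)v_{(1)}-(1+4q+q^2)v_\emptyset .
\end{align*}
So $V^2$ consists of two points, and $\chi_q(V^1)=1+4q+q^2$, as it must be for a smooth theta divisor in an abelian threefold.  Here are some further cases.
\[
\begin{array}{c|c|c|l|l}
 g&r&\rho&I\chi_q(V^r)&h^{\rho,0},\ h^{\rho-1,1},\ \ldots\\ \hline
 6&2&2&22+60q+22q^2&26,\ 70,\ 26\\
 7&1&5&-(1+q)(1+56q+230q^2+56q^3+q^4)&6,\ 132,\ 537,\ \ldots\\
 7&2&3&-(1+q)(52+224q+52q^2)&62,\ 321,\ 321,\ 62\\
 8&3&1&-168(1+q)&169,\ 169\\
 9&3&2&1056+2496q+1056q^2&1063,\ 2512,\ 1063
\end{array}
\]
All of these loci are smooth except the second, a theta divisor with $16$ nodes.  For that fivefold, Theorem~\ref{t.main} gives $h^{2,2}=\binom62^2+1=226$, the extra class being the generator $z_1$ of \eqref{e.intro2}.
\end{ex*}

\begin{thebibliography}{BBCW}

\bibitem[AMSS]{amss} P.~Aluffi, L.~Mihalcea, J.~Sch\"urmann, and C.~Su, \emph{Motivic Chern classes of Schubert cells, Hecke algebras, and applications to Casselman's problem}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{57} (2024).

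\bibitem[An]{anderson} D.~Anderson, \emph{K-theoretic Chern class formulas for vexillary degeneracy loci}, Adv. Math. \textbf{350} (2019).

\bibitem[ACT]{act} D.~Anderson, L.~Chen, and N.~Tarasca, \emph{Motivic classes of degeneracy loci and pointed Brill--Noether varieties}, J. Lond. Math. Soc. \textbf{105} (2022).

\bibitem[ACGH]{acgh} E.~Arbarello, M.~Cornalba, P.~Griffiths, and J.~Harris, \emph{Geometry of Algebraic Curves, Vol.~I}, Springer, 1985.

\bibitem[BBCW]{bbcw} G.~Barraquand, A.~Borodin, I.~Corwin, and M.~Wheeler, \emph{Stochastic six-vertex model in a half-quadrant and half-line open asymmetric simple exclusion process}, Duke Math. J. \textbf{167} (2018).

\bibitem[BBD]{bbd} A.~Beilinson, J.~Bernstein, and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[Bo]{boe} B.~Boe, \emph{Kazhdan--Lusztig polynomials for Hermitian symmetric spaces}, Trans. Amer. Math. Soc. \textbf{309} (1988).

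\bibitem[BSY]{bsy} J.-P.~Brasselet, J.~Sch\"urmann, and S.~Yokura, \emph{Hirzebruch classes and motivic Chern classes for singular spaces}, J. Topol. Anal. \textbf{2} (2010).

\bibitem[De]{debarre} O.~Debarre, \emph{Lefschetz theorems for degeneracy loci}, Bull. Soc. Math. France \textbf{128} (2000).

\bibitem[DP]{dcp} C.~De Concini and P.~Pragacz, \emph{On the class of Brill--Noether loci for Prym varieties}, Math. Ann. \textbf{302} (1995).

\bibitem[FK]{fk} J.~Franecki and M.~Kapranov, \emph{The Gauss map and a noncompact Riemann--Roch formula for constructible sheaves on semiabelian varieties}, Duke Math. J. \textbf{104} (2000).

\bibitem[FL]{fl} W.~Fulton and R.~Lazarsfeld, \emph{On the connectedness of degeneracy loci and special divisors}, Acta Math. \textbf{146} (1981).

\bibitem[HPSW]{hpsw} Z.~Hamaker, O.~Pechenik, D.~Speyer, and A.~Weigandt, \emph{Derivatives of Schubert polynomials and proof of a determinant conjecture of Stanley}, Algebr. Comb. \textbf{3} (2020).

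\bibitem[Je]{jeon} M.~Jeon, \emph{Euler characteristics of Brill--Noether loci on Prym varieties}, arXiv:2209.08700.

\bibitem[Ka]{kazarian} M.~Kazarian, \emph{On Lagrange and symmetric degeneracy loci}, preprint, 2000.

\bibitem[KL]{kl} G.~Kempf and D.~Laksov, \emph{The determinantal formula of Schubert calculus}, Acta Math. \textbf{132} (1974).

\bibitem[La]{laz} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry II}, Springer, 2004.

\bibitem[LR]{lr} A.~C.~L\H{o}rincz and C.~Raicu, \emph{Local Euler obstructions for determinantal varieties}, arXiv:2105.00271.

\bibitem[MNS]{mns} L.~Mihalcea, H.~Naruse, and C.~Su, \emph{Left Demazure--Lusztig operators on equivariant (quantum) cohomology and K-theory}, Int. Math. Res. Not. (2022).

\bibitem[M1]{m1} D.~Mumford, \emph{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{4} (1971).

\bibitem[M2]{m2} D.~Mumford, \emph{Prym varieties I}, in Contributions to Analysis, Academic Press, 1974.

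\bibitem[PP]{pp} A.~Parusi\'nski and P.~Pragacz, \emph{Chern--Schwartz--MacPherson classes and the Euler characteristic of degeneracy loci and special divisors}, J. Amer. Math. Soc. \textbf{8} (1995).

\bibitem[Pr]{pragacz} P.~Pragacz, \emph{Enumerative geometry of degeneracy loci}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{21} (1988).

\bibitem[Ri]{rimanyi} R.~Rim\'anyi, \emph{Probability-theoretic interpretation of degeneracy locus formulas}, arXiv:2609.06237.

\bibitem[Sa]{saito} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990).

\bibitem[Tu]{tu} L.~Tu, \emph{The connectedness of symmetric and skew-symmetric degeneracy loci: even ranks}, Trans. Amer. Math. Soc. \textbf{313} (1989).

\bibitem[Ve]{verra} A.~Verra, \emph{The degree of the Gauss map for a general Prym theta-divisor}, J. Algebraic Geom. \textbf{10} (2001).

\bibitem[We]{welters} G.~Welters, \emph{A theorem of Gieseker--Petri type for Prym varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{18} (1985).

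\end{thebibliography}

\end{document}
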